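# The Gravitational Field of an Arbitrary Radiating Electromagnetic Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat a retarded Maxwell field in Minkowski space as a first-order quantity and find the gravitational field that it generates at second order. For any smooth, spatially compact current that radiates for a finite time, there is no gravitational tail: behind the pulse the field is exactly stationary, up to an explicit gauge term. For a charge with any finite set of electric and magnetic multipoles, we obtain the metric and the Bondi shear in closed form. We then determine exactly which multipole pulses can be emitted with no gravitational radiation at this order. Such pulses exist, and their sources can be chosen to obey the dominant energy condition.

## 1. Introduction

Adamo and Newman [1], continuing work of Bramson [2], integrated the Einstein–Maxwell equations to second order for a radiating dipole. They found a metric that is a finite sum of powers of $1/r$, and later added a mass and a charge [3]. Their method rests on setting $\psi_0=0$, which we shall see is inconsistent for every higher multipole. They also suggested that electromagnetic radiation always comes with gravitational radiation.

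Second-order calculations of particular multipole interactions go back to [4–6]. For the vacuum equations, Blanchet and Damour [7] traced the hereditary terms of quadratic order to the $r^{-2}$ part of the source, and the complete quadrupole–quadrupole metric is given in [8]. Cancellations of the second-order tail were recently found for vacuum quadrupole waves [9,10], and earlier for spherical scalar waves [11]. The electromagnetic contribution to gravitational memory at null infinity is known [12]. So are the electromagnetically sourced terms in the waveform of a charged binary at second post-Newtonian order [13]. When the radiation is modelled as null dust, the linearized field was found by Damour [14]; see also [15].

We have three aims.

1. For an arbitrary current, with no multipole expansion, we find the exact second-order field behind the pulse and show that it has no tail (Theorem 1).
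2. We extend the closed-form solution of [1] from dipoles to all multipoles (Theorem 2). This also corrects a sign in the dipole shear.
3. We give necessary and sufficient conditions for a multipole pulse to be emitted without Bondi news (Theorem 3). The suggestion of [1] turns out to be false at this order.

The same methods prove a conjecture of Brooker and Janis [16] on the scattering of electromagnetic waves by gravitational multipoles.

Section 2 describes the Maxwell field and Section 3 treats tails. In Section 4 the Einstein equations are reduced to a single equation for $\psi_0$, which is solved in Section 5. Section 6 gives the shear, the conservation laws and the dipole metric. Section 7 deals with silent sources, and Section 8 contains a discussion.

## 2. The Maxwell Field

We use signature $(-+++)$, Gaussian units and $c=1$. Write $\mathbf x=r\mathbf n$, $u=t-r$ and $k^a=(1,\mathbf n)$. A dot denotes $\partial_u$ and a prime denotes $\partial_r$ at fixed $u$.

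On the unit sphere $q^A$ is a complex dyad with $q^A\bar q_A=2$, normalized so that $\bar\eth\eth=\Delta$ is the Laplacian on scalars. On a spin-weight 2 harmonic of degree $l$ one has $\eth\bar\eth=-(l-1)(l+2)$. Unless stated otherwise, $X_n$ is the coefficient of $r^{-n}$ in $X$ at fixed $u$, and $X^{(l)}$ is the part of degree $l$.

The Maxwell field is described by

$$a=q^AF_{rA},\qquad b=q^A\left(F_{uA}-\tfrac12F_{rA}\right),\qquad \mathcal E=r^2F_{ru}+\tfrac i2\epsilon^{AB}F_{AB}.$$

Up to constants these are $r\phi_0$, $r\bar\phi_2$ and $r^2\phi_1$. The source-free equations are

$$\mathcal E'=\bar\eth a,\qquad b'=-\frac{\eth\bar{\mathcal E}}{2r^2},\qquad 2\dot a-a'=\frac{\eth\mathcal E}{r^2},\qquad \dot{\mathcal E}-\tfrac12\mathcal E'=-\eth\bar b. \tag{1}$$

Let $Q$ be the charge. For $1\le l\le L$ let $D_l(u,\mathbf n)$ be a complex spherical harmonic of degree $l$, smooth in $u$. Its real and imaginary parts are the electric and magnetic moments. The function

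$$\chi=\sum_{l=1}^L\sum_{n=0}^l\frac{(l+n)!}{2^n\,n!\,(l-n)!}\,\frac{\partial_u^{\,l-n}D_l}{r^n}$$

obeys $2\dot\chi'-\chi''=\Delta\chi/r^2$. The retarded multipole solution of (1) is

$$a=-\eth\chi',\qquad b=\eth\left(\dot{\bar\chi}-\tfrac12\bar\chi'\right),\qquad \mathcal E=Q-\Delta\chi. \tag{2}$$

It has the potential $\mathcal A_r=\mathrm{Re}\,\chi'$, $\mathcal A_u=\mathrm{Re}(\chi'-\dot\chi)-Q/r$, $q^A\mathcal A_A=-i\eth\,\mathrm{Im}\chi$. Note that $a=O(r^{-2})$, while $b$ and $\mathcal E$ are $O(1)$.

Let $T_{ab}$ be the Maxwell stress tensor. Outside matter, the second-order metric perturbation $h_{ab}$ has linearized Ricci tensor $S_{ab}=8\pi GT_{ab}$. The components we need are

$$S_{rr}=\frac{2G|a|^2}{r^2},\quad q^AS_{rA}=\frac{2Ga\bar{\mathcal E}}{r^2},\quad q^Aq^BS_{AB}=-4Gab,\quad q^{AB}S_{AB}=\frac{2G|\mathcal E|^2}{r^2},$$

$$S_{uu}=\frac{2G|b_0|^2}{r^2}+O(r^{-3}),\qquad q^AS_{uA}=-\frac{2Gb_0\mathcal E_0}{r^2}+O(r^{-3}). \tag{3}$$

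In Cartesian components $r^2T_{ab}\to\mathcal Fk_ak_b$ as $r\to\infty$ at fixed $u$. Here $\mathcal F=|b_0|^2/4\pi$ is the power radiated per unit solid angle.

## 3. The Gravitational Field: the Absence of Tails

### 3.1 Arbitrary currents

Let $\mathcal G$ denote the retarded integral,

$$\mathcal Gs(t,\mathbf x)=\frac1{4\pi}\int \frac{s(t-|\mathbf x-\mathbf y|,\mathbf y)}{|\mathbf x-\mathbf y|}\,d^3y,\qquad \Box\,\mathcal Gs=-s.$$

The stress tensor of a pulse fills an expanding shell, and the past light cone of every later event crosses that shell. A tail is therefore to be expected. The following identity moves the whole interaction out to null infinity.

**Lemma 1.** *Let $w_i=\mathcal G\rho_i$, $i=1,2$, where the $\rho_i$ are smooth with compact support in the open past cone of the event $(t,\mathbf x)$. Let $A_i(u,\mathbf n)=\lim rw_i$ be the radiation fields. Then*

$$\mathcal G(w_1w_2)(t,\mathbf x)=\frac1{4\pi}\int\frac{A_1A_2}{t-\mathbf n\cdot\mathbf x-u}\,du\,d\Omega. \tag{4}$$

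*Proof.* Put the event at the origin, and set $v=t+r$ and $X_i=rw_i$. By Huygens' principle there are constants $0<u_1<u_2$ such that $X_i$ vanishes unless $-u_2\le u\le-u_1$. In the quadrant $v\ge0$, $u<0$, each $X_i$ solves

$$4\,\partial_u\partial_vX=r^{-2}\Delta X.$$

Both the quadrant and the equation are invariant under dilations. Hence

$$Z(u,v,\mathbf n)=\int_0^1X_2(su,sv,\mathbf n)\,\frac{ds}s$$

is another solution, and $(u\partial_u+v\partial_v)Z=X_2$. For $u\in[-u_2,-u_1]$ only $s\ge u_1/u_2$ contributes to the integral.

The expression

$$\partial_v(X_1\partial_uZ-Z\partial_uX_1)+\partial_u(X_1\partial_vZ-Z\partial_vX_1)=\frac{X_1\Delta Z-Z\Delta X_1}{2r^2}$$

integrates to zero over each sphere. Integrating also over $u$, we find that

$$I(v)=\int X_1\,\partial_uZ\,du\,d\Omega=-\int Z\,\partial_uX_1\,du\,d\Omega$$

is independent of $v$.

On $v=0$ we have $\partial_uZ=X_2/u$. As $v\to\infty$, $\partial_uX_1\to\dot A_1$ and $Z\to Z_\infty=\int_0^1A_2(su,\mathbf n)\,ds/s$, uniformly for $u\in[-u_2,-u_1]$. Also $\partial_uZ_\infty=A_2/u$. Thus

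$$\int_{v=0}X_1X_2\,\frac{du\,d\Omega}{|u|}=\int A_1A_2\,\frac{du\,d\Omega}{|u|}.$$

Since $|u|=2r$ on $v=0$, the left side is $4\pi\,\mathcal G(w_1w_2)(0)$. Moving the origin back replaces $|u|$ by $t-\mathbf n\cdot\mathbf x-u$. ∎

Now let $j^a$ be a smooth conserved current supported in $r\le r_0$. Suppose that it is time independent for $t\le-t_0$ and for $t\ge t_0$. The two stationary states may differ, and the charge need not vanish. Let $F$ be the retarded field. In de Donder gauge its contribution to the metric is $h^{\rm em}_{ab}=16\pi G\,\mathcal GT_{ab}$.

Each Cartesian component of $F$ is a retarded integral. Its value at retarded time $u$ depends only on the current at times in $[u-r_0,u+r_0]$. So $\partial_tF$ has a compactly supported source and vanishes outside the shell $|u|\le t_0+r_0$. On this shell $F$ is unchanged if its source is cut off just beyond $|t|=t_0+2r_0$.

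It follows that $\partial_tT_{ab}$ is a sum of products $w_1w_2$, and Lemma 1 applies to them at every event with $t-|\mathbf x|>t_0+3r_0$. It gives

$$\partial_th^{\rm em}_{ab}=4G\int\frac{\dot{\mathcal F}\,k_ak_b}{\tau}\,du\,d\Omega=\partial_t\left(4G\int\frac{\mathcal F\,k_ak_b}{\tau}\,du\,d\Omega\right),\qquad \tau=t-\mathbf n\cdot\mathbf x-u.$$

To fix the constant of integration, let $T^+_{ab}$ be the stress tensor of the final stationary Maxwell field and put $h^+=16\pi G\,\mathcal GT^+$. The difference $T-T^+$ vanishes behind the shell, is $O(r^{-2})$ on it, and is $O(r^{-4})$ ahead of it. Therefore $h^{\rm em}-h^+=O(1/t)$ as $t\to\infty$ at fixed $\mathbf x$. Finally, $k_ak_b/\tau=\partial_a\partial_b(\tau\ln\tau)$. We have proved the following.

**Theorem 1.** *Throughout the region $t-|\mathbf x|>t_0+3r_0$,*

$$h^{\rm em}_{ab}=h^+_{ab}+4G\int\frac{\mathcal F\,k_ak_b}{\tau}\,du\,d\Omega=h^+_{ab}+\partial_a\partial_b\left(4G\int\mathcal F\,\tau\ln\tau\,du\,d\Omega\right). \tag{5}$$

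*The last term is pure gauge, so it contributes no curvature.*

The remainder of the metric is the retarded integral of the matter stress tensor, which obeys the ordinary Huygens principle. Suppose that the matter also lies in $r\le r_0$ and is stationary for $t\ge t_0$. Then the curvature in this region is exactly that of the final stationary state.

**Remark.** The integral in (5) is the field of null dust emitted from the origin [14]. For a Maxwell field one would expect it only as a far-zone approximation. Equation (5) says that it is exact behind the pulse, at every distance and for every wavelength.

### 3.2 Multipole fields

By a *multipole wave* we mean a finite sum of terms $\partial^\alpha(f(u)/r)$, where $\partial^\alpha$ is a product of spatial Cartesian derivatives. Write $rc=\sum_{n\ge0}c_nr^{-n}$. For $s=O(r^{-3})$, the degree $l$ part of $\Box c=s$ is

$$2(n+1)\,\dot c_{n+1}-(l-n)(l+n+1)\,c_n=s_{n+3},\qquad n\ge0. \tag{6}$$

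A terminating solution of the homogeneous equation ends at $n=l$ and is a multipole wave. In particular, the Cartesian components of the field (2) are multipole waves. The next lemma is a statement of the same kind as the result of [7] quoted above, and it holds at all radii.

**Lemma 2.** *Let $s$ be a finite sum of products of two multipole waves, with $s=O(r^{-3})$. Then $\Box c=s$ has a solution that is a finite sum of powers of $1/r$. Its coefficients are bilinear in the functions $f$ and their derivatives at the same $u$.*

*If the $f$ are constant at early times, then every formal series solution that has finitely many harmonics and is time independent at early times also terminates.*

*Proof.* For each $l$ put $c_l=0$. Solve (6) for all $n\ne l$, working downwards from the highest power in $s$. Let $\mathcal O^{(l)}(u)$ be the right side minus the left side in the remaining equation $n=l$. It involves only the $s_p$ with $p\ge l+3$, so it is defined for each product separately.

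We show that it vanishes for each product $s=\partial^\alpha(f/r)\,\partial^\gamma(g/r)$. It is a bilinear differential expression in $f$ and $g$ with constant coefficients. We may therefore take $f=e^{\mu u}$ and $g=e^{\nu u}$. By construction,

$$\Box c=s-s_2\,r^{-2}-\sum_l\mathcal O^{(l)}r^{-l-3}.$$

Fix a harmonic $Y$ of degree $l$. Let $\zeta=e^{-(\mu+\nu)t}r^l\bar Y\,(1+O(r^2))$ be the separated solution of $\Box\zeta=0$ that is entire in $\mathbf x$.

For a Laurent series $X$ in $r$ *at fixed $t$*, let $\mathrm{Res}\,X$ be the integral over the sphere of the coefficient of $r^{-3}$. The divergence theorem gives $\mathrm{Res}\,\partial_iX=0$. Since $\zeta\Box c=\partial_i(\zeta\partial_ic-c\,\partial_i\zeta)$, we obtain

$$\int\bar Y\,\mathcal O^{(l)}(0)\,d\Omega=\mathrm{Res}(\zeta s).$$

Now write $e^{-\mu r}/r=\cosh(\mu r)/r-\sinh(\mu r)/r$, and similarly for $\nu$. The sinh parts are entire in $\mathbf x$. There are three kinds of term in $\zeta s$.

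- A term with two sinh factors is entire and has no residue.
- In a term with one cosh factor, integrate by parts to remove the derivatives from that factor. What remains is $1/r$ times an entire function, which has no residue.
- In a term with two cosh factors, $r$ occurs only to even powers. The part that is homogeneous of degree $-3$ is then a rational function of $\mathbf x$. It is odd, so it integrates to zero.

Hence $\mathcal O^{(l)}=0$.

For the last statement, subtract the solution just found. The difference solves (6) with $s=0$ and is time independent at early times. Its coefficients with $n>l$ therefore vanish at early times. Equation (6) with $n=l,l+1,\dots$ shows in turn that they vanish for all $u$. ∎

**Remark.** Brooker and Janis [16] conjectured that, at second order, electromagnetic multipole radiation is not scattered by gravitational multipoles of quadrupole or higher order. They proved this in infinite classes of special cases. They used advanced fields; we reverse the time.

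Let $h_{ab}$ be a retarded vacuum multipole field in de Donder gauge with zero mass and momentum, and let $\bar h_{ab}$ be its trace reverse. Then $k_b\bar h^{bc}=O(r^{-2})$ [8, Eqs. (2.1)–(2.3)]. The correction $\delta F=d\,\delta\mathcal A$ to a multipole field $F$ obeys

$$\partial_b\,\delta F^{ab}=\jmath^a\equiv F_c{}^b\,\partial_bh^{ac}+\bar h^{bc}\,\partial_bF^a{}_c ,\qquad \partial_a\jmath^a=0.$$

To leading order $\partial_b=-k_b\partial_u$, and $k_bF^{cb}=O(r^{-2})$. Hence $\jmath^a=O(r^{-3})$, and Lemma 2 gives a terminating solution of $\Box c^a=-\jmath^a$.

The divergence $\partial_ac^a$ is a multipole wave. So it equals $\partial_aw^a$ for some multipole waves $w^a$, where a term $f/r$ is written as $\partial_t(r^{-1}\int f\,du)$. Then $\delta\mathcal A=c-w$ solves the perturbed Maxwell equations and is a finite sum of powers of $1/r$. There is thus no backscattered wave, for any pair of multipoles.

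## 4. The Metric Variables

We return to the field (2) and use the Bondi–Sachs form

$$ds^2=-e^{2\beta}\left(1+\frac Wr\right)du^2-2e^{2\beta}du\,dr+r^2\gamma_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),$$

with $\det\gamma_{AB}=\det q_{AB}$. Put $U=q_AU^A$ and $J=\frac12q^Aq^B\gamma_{AB}$. The linearized main equations [17, Eqs. (12)–(15), with $M=0$], with the source (3), are

$$\beta'=\frac{G|a|^2}{2r}, \tag{7}$$

$$(r^4U')'=2r^4\left(\eth\beta/r^2\right)'-r^2\bar\eth J'+4Ga\bar{\mathcal E}, \tag{8}$$

$$W'=\tfrac12\mathrm{Re}\,\bar\eth^2J+(2-\Delta)\beta+\frac{(r^4\,\mathrm{Re}\,\bar\eth U)'}{2r^2}-\frac{G|\mathcal E|^2}{r^2}, \tag{9}$$

$$2r(r\dot J)'-(r^2J')'-2\eth^2\beta+(r^2\eth U)'=-4Gab. \tag{10}$$

We seek series in $1/r$ with finitely many harmonics, with $\beta,U,J\to0$ and $W$ bounded. Everything in this section holds for formal series as well as for finite sums. The basic unknown is

$$\Psi=r^3(r^2J')'=-r^3q^Aq^BR_{rArB}.$$

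This is a constant multiple of $r^5\psi_0$. The coefficient $J_1$ is the Bondi shear, and $\dot J_1$ is the news.

Equations (7)–(9) hold exactly when $J_2=U_1=0$, $U_2=-\frac12\bar\eth J_1$, and the first three of the following relations are satisfied. The fourth restates the definition of $\Psi$.

$$
\begin{aligned}
\beta_n&=-\frac G{2n}\,(|a|^2)_n &&(n\ge1),\\
U_n&=\frac{(n-1)\bar\eth J_{n-1}-2(n+1)\eth\beta_{n-1}+4G(a\bar{\mathcal E})_{n-2}}{n(n-3)} &&(n\ge4),\\
W_n&=\frac1n\Big[G(|\mathcal E|^2)_{n-1}-\tfrac12\mathrm{Re}\,\bar\eth^2J_{n+1}-(2-\Delta)\beta_{n+1}+\tfrac{n-2}2\,\mathrm{Re}\,\bar\eth U_{n+2}\Big] &&(n\ge1),\\
J_{n+3}&=\frac{\Psi_n}{(n+2)(n+3)} &&(n\ge0).
\end{aligned}\tag{11}
$$

The functions of integration are $J_1$, $U_3$ and $W_0=-2m$.

To treat (10), introduce the operator $\mathcal KX=(r^4(X/r)')'$. It satisfies

$$\mathcal K\,r^{-n}=(n+1)(n-2)\,r^{1-n},\qquad \mathcal K\left[(r^2U)'\right]=r\,(r^4U')''.$$

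So (10) is equivalent to its $r^{-2}$ coefficient together with its image under $\mathcal K$. The $r^{-2}$ coefficient is

$$\eth U_3=4Ga_2b_0-\tfrac23\dot\Psi_0. \tag{12}$$

In the image we eliminate $U$ by (8). The terms in $\beta$ then combine to $-4r^2\eth^2\beta'$, which is given by (7). The result is the Teukolsky equation [18]

$$2\dot\Psi'-\Psi''+4(\Psi/r)'-\frac{\eth\bar\eth\Psi}{r^2}=\Sigma, \tag{13}$$

with $\Sigma=2G\left[r\eth^2|a|^2-2r\eth(a\bar{\mathcal E})'-2\mathcal K(ab)\right]$.

The first two equations in (1) give

$$\mathcal K(ab)=b\,\mathcal Ka-ra'\eth\bar{\mathcal E}-\tfrac12ra\,\eth^2\bar a,\qquad \bar{\mathcal E}'=\eth\bar a.$$

Most terms of $\Sigma$ now cancel, leaving

$$\Sigma=2G\left[r\bar a\,\eth^2a-2r\bar{\mathcal E}\,\eth a'-2b\,\mathcal Ka\right]. \tag{14}$$

Its coefficients vanish unless $2\le p\le2L+1$, and they are

$$\Sigma_p=2G\sum_{i+j=p+1}\left[\bar a_j\eth^2a_i-2(i+1)(i-2)\,a_ib_j\right]+4G\sum_{i+j=p}i\,\bar{\mathcal E}_j\,\eth a_i. \tag{15}$$

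When the main equations hold, the contracted Bianchi identities imply the $ur$ equation. They also reduce the $uu$ and $uA$ equations to their $r^{-2}$ coefficients [19]. From [17, Eqs. (16), (18)] and (3), these coefficients are

$$-2\dot m-\mathrm{Re}\,\bar\eth\dot U_2=2G|b_0|^2,\qquad \eth m+\tfrac i2\eth\,\mathrm{Im}\,\bar\eth U_2+\tfrac32\dot U_3=-2Gb_0\mathcal E_0.$$

In terms of the real mass aspect $\mathcal M=m-\frac14\mathrm{Re}\,\bar\eth^2J_1$, they read

$$\dot{\mathcal M}=-G|b_0|^2,\qquad \tfrac32\dot U_3=-\eth\mathcal M-\tfrac14\eth^3\bar J_1-2Gb_0\mathcal E_0. \tag{16}$$

Equation (12) fixes the $l\ge2$ part of $U_3$. The second equation in (16) then splits into

$$\tfrac32\dot U_3^{(1)}=-\eth\mathcal M^{(1)}-2G(b_0\mathcal E_0)^{(1)}, \tag{17}$$

$$\eth^4\bar J_1=4\ddot\Psi_0-4\eth^2\mathcal M-24G\,\partial_u(a_2b_0)-8G\,\eth(b_0\mathcal E_0). \tag{18}$$

The operator $\eth^4$ is invertible from spin weight $-2$ to spin weight $2$, so (18) determines the shear. Consequently *every solution $\Psi$ of (13) yields a solution of all the Einstein equations*. That solution is unique once $\mathcal M$ and $U_3^{(1)}$ are given at one time.

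## 5. The Weyl Tensor

Fix $l\ge2$ and put $\kappa_n=(l-2-n)(l+3+n)$. Equation (13) becomes

$$\kappa_n\Psi^{(l)}_n-2(n+1)\,\dot\Psi^{(l)}_{n+1}=\Sigma^{(l)}_{n+2},\qquad n\ge0. \tag{19}$$

The coefficient $\mathcal I_l(u)=\Psi_{l-2}^{(l)}$ is left free. It is the gravitational multipole moment of the source in the sense of Janis and Newman [20]. Solving downwards gives, for $n\ge l-1$,

$$\Psi^{(l)}_n=\sum_{j=n}^{2L-1}\frac{2^{j-n}j!}{n!\,\kappa_n\cdots\kappa_j}\,\partial_u^{\,j-n}\Sigma^{(l)}_{j+2}. \tag{20}$$

For $n\le l-2$, with empty products equal to 1, it gives

$$\Psi^{(l)}_n=\frac{2^{l-2-n}(l-2)!}{n!\,\kappa_n\cdots\kappa_{l-3}}\,\partial_u^{\,l-2-n}\mathcal I_l+\sum_{j=n}^{l-3}\frac{2^{j-n}j!}{n!\,\kappa_n\cdots\kappa_j}\,\partial_u^{\,j-n}\Sigma^{(l)}_{j+2}. \tag{21}$$

These expressions satisfy (19) for every $n$ except possibly $n=l-2$, where $\kappa_n=0$. That last equation requires

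$$\mathcal C_l\equiv\Sigma_l^{(l)}+2(l-1)\,\dot\Psi^{(l)}_{l-1}=0. \tag{22}$$

Nothing is left to adjust, so we must prove that (22) is an identity.

The quantity $\mathcal C_l$ depends only on $Q$ and on the $D$'s and their derivatives at one value of $u$. We may therefore assume that the $D$'s vanish at early times, and we take $\mathcal I_l=0$. For each $l$, add to $\Psi^{(l)}$ the formal series $\Theta=\sum_{n\ge l-1}\Theta_nr^{-n}$ defined by

$$-2(l-1)\,\dot\Theta_{l-1}=\mathcal C_l,\qquad 2(n+1)\,\dot\Theta_{n+1}=\kappa_n\Theta_n\quad(n\ge l-1),$$

with $\Theta=0$ at early times. The sum solves (19) for all $n$. Since $\kappa_n\neq0$ for $n\ge l-1$, the series terminates only if $\mathcal C_l\equiv0$.

By Section 4 the sum gives a formal solution of the Einstein equations. With $\mathcal M=U_3^{(1)}=0$ initially, this solution is time independent at early times. The Cartesian components of its Riemann tensor are formal series of order $1/r$. Like those of any linearized Riemann tensor, they obey

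$$\Box R_{abcd}=\partial_a\partial_cS_{bd}-\partial_b\partial_cS_{ad}-\partial_a\partial_dS_{bc}+\partial_b\partial_dS_{ac}.$$

The right side is a sum of products of multipole waves. Its $r^{-2}$ coefficient vanishes, because to leading order $S_{ab}\propto k_ak_b$ and $\partial_a=-k_a\partial_u$. By Lemma 2, $R_{abcd}$ terminates. Hence so does $\Psi$, and (22) follows.

**Theorem 2.** *Let $Q$ and $D_1,\dots,D_L$ be arbitrary. Choose any finite set of moments $\mathcal I_l(u)$ and any initial values of $\mathcal M$ and $U_3^{(1)}$. Then (15), (20) and (21), together with (11), (12) and (16)–(18), give a solution of the second-order Einstein–Maxwell equations in $r>0$.*

*The metric is a finite sum of powers of $1/r$. It depends on the past only through the two quadratures for $\mathcal M$ and $U_3^{(1)}$.*

*If the $D_l$ are constant at early times, every formal solution that is time independent at early times is of this form.*

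For the last statement, subtract (20) and (21) from the given solution and argue with (19) as at the end of Lemma 2.

**Remark.** For a charge and a dipole, $a=\eth D_1/r^2$. Then $\eth a=\mathcal Ka=0$, and (14) vanishes term by term. This is why the choice $\psi_0=0$ works in [1,2].

It fails whenever $L\ge2$ and $D_L\neq0$. To see this, let $Y=\chi_L$. By rotational invariance, $\Sigma_{2L+1}^{(2L)}$ is a fixed multiple of $\eth^2(Y\bar Y)^{(2L)}$. To find the multiple, replace both $Y$ and $\bar Y$ by $z^L$, where $z=n_1+in_2$. Using $\eth^2z=0$ and $\eth z\,\bar\eth z=-z^2$, Eq. (15) gives

$$\Sigma_{2L+1}=4G\,L^3(L-1)(2L+1)\,z^{2L-2}(\eth z)^2\neq0 .$$

Moreover $(Y\bar Y)^{(2L)}\ne0$ if $Y\ne0$, because the irreducible polynomial $\mathbf x\cdot\mathbf x$ cannot divide a product of two nonzero harmonic polynomials. So $\Sigma\neq0$, and $\Psi$ cannot vanish.

## 6. The Bondi Shear and the Dipole Metric

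The shear of an arbitrary multipole field is given by (18), with $\mathcal M=-G\int|b_0|^2du$ and

$$\Psi_0^{(l)}=\frac{2^{l-2}(l+2)!}{(2l)!}\,\partial_u^{\,l-2}\mathcal I_l+\frac{(l+2)!}{(l-2)!}\sum_{j=0}^{l-3}\frac{2^j\,j!\,(l-3-j)!}{(l+j+3)!}\,\partial_u^{\,j}\Sigma^{(l)}_{j+2}. \tag{23}$$

The term in $\mathcal M$ is the memory [12]. All the other terms are instantaneous.

The Bondi four-momentum is $(4\pi G)^{-1}\int\mathcal Mk^a\,d\Omega$. By (16) it decreases at the rate $\int\mathcal Fk^a\,d\Omega$. The angular momentum associated with a rotation field $\xi^A$ is $\frac3{16\pi G}\int\xi^AU_{3A}\,d\Omega$, and (17) is its balance law.

Now take $L=1$, $\mathcal I_l=0$ and $D_1=D=D_in^i$. Then $\Psi=0$, and the complete solution is

$$
\begin{aligned}
J&=\frac{J_1}r,\qquad \beta=-\frac{G|\eth D|^2}{8r^4},\qquad U_3=2G\,\eth(D\ddot{\bar D})+U_3^{(1)},\\
U&=-\frac{\bar\eth J_1}{2r^2}+\frac{U_3}{r^3}+\frac{G(Q+2\dot{\bar D})\,\eth D}{r^4}+\frac{G\bar D\,\eth D}{2r^5},\\
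W&=-2m+\frac{G|Q+2\dot D|^2-\frac12\mathrm{Re}\,\bar\eth U_3}{r}+\frac{2G\,\mathrm{Re}[(Q+2\dot{\bar D})D]}{r^2}+\frac{G(|\eth D|^2+4|D|^2)}{4r^3}.
\end{aligned}
$$

For $Q=0$ and real $D_i$, Eq. (17) gives the classical loss of angular momentum, at the rate $\frac23\dot{\mathbf D}\times\ddot{\mathbf D}$.

Let $q^i=\eth n^i$, so that $\eth^2(n^in^j)=2q^iq^j$. The $l=2$ part of $|b_0|^2$ is $-\ddot D_i\ddot{\bar D}_j(n^in^j-\frac13\delta^{ij})$. Equation (18) then gives

$$\bar J_1=-G\left[\frac13\int\ddot D_i\ddot{\bar D}_j\,du+\partial_u(D_i\ddot{\bar D}_j)+\frac23\dot D_i\ddot{\bar D}_j\right]\bar q^i\bar q^j. \tag{24}$$

**Remark.** The same three terms appear in the arXiv versions of [1,3], but there the integral has the opposite sign relative to the other two. The sign in (24) is fixed by (16) and the $\sin^2\theta$ pattern of dipole radiation, whose $l=2$ part is negative along the axis.

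## 7. The Silent Sources

By a *pulse* we mean a field (2) whose moments are constant at early times and at late times. We call it *silent* if one of the solutions in Theorem 2 has zero news for all $u$ and is time independent at early and late times. The second requirement excludes sources whose gravitational moments grow without bound.

Let $\mathcal N$ be the value of $\eth^4\dot{\bar J}_1$ when all the $\mathcal I_l$ vanish. With $\Psi_0$ given by the second term of (23),

$$\mathcal N=4\partial_u^3\Psi_0+4G\,\eth^2|b_0|^2-24G\,\partial_u^2(a_2b_0)-8G\,\partial_u\eth(b_0\mathcal E_0).$$

This is a local quadratic expression in the Maxwell moments. It has compact support in $u$ and contains only the harmonics $2\le l\le2L$. For general $\mathcal I_l$,

$$\eth^4\dot{\bar J}_1=\mathcal N+\sum_l\frac{2^l(l+2)!}{(2l)!}\,\partial_u^{\,l+1}\mathcal I_l .$$

The news can therefore be cancelled with a compactly supported $\dot{\mathcal I}_l$ exactly when $\mathcal N^{(l)}$ is the $l$-th derivative of a compactly supported function. By (17), $U_3^{(1)}$ is constant at both ends exactly when $\mathcal M^{(1)}$ vanishes at both ends. When these two conditions hold, all the other coefficients are constant at both ends. This proves the first part of the next theorem.

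**Theorem 3.** *A pulse is silent if and only if*

$$\int|b_0|^2\,\mathbf n\,du\,d\Omega=0,\qquad \int u^p\,\mathcal N^{(l)}\,du=0\quad(2\le l\le2L,\ \ 0\le p\le l-1). \tag{25}$$

*Every silent pulse is emitted, with zero news and no incoming radiation, by a smooth source confined to a ball. The source is stationary at early and late times and obeys the dominant energy condition.*

To construct the source, let $h$ be the silent solution. Let $\theta(r)$ be smooth, with $\theta=0$ for $r\le r_0/2$ and $\theta=1$ for $r\ge r_0$. Define

$$\tilde F=d(\theta\mathcal A),\qquad 4\pi j^a=\partial_b\tilde F^{ab},\qquad T^{\rm mat}_{ab}=\frac{G^{\rm lin}_{ab}[\theta h]}{8\pi G}-T_{ab}[\tilde F],$$

where $G^{\rm lin}$ is the linearized Einstein tensor.

Both $j$ and $T^{\rm mat}$ are smooth, are supported in $r_0/2\le r\le r_0$, and are time independent for large $|t|$. The linearized Bianchi identity shows that $T^{\rm mat}+T[\tilde F]$ is conserved. The fields are stationary in the past, so nothing comes in.

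The components of $T^{\rm mat}$ are bounded for all time. Adding a static, spherically symmetric mass density that is large enough on the shell therefore enforces the dominant energy condition. At this order the addition contributes only a static spherical field, so the news still vanishes. This completes the proof.

For $p\ge1$, the integrals in (25) are time moments of the kind studied in the theory of higher memory effects [21]. It remains to show that (25) can be satisfied.

For a real dipole the first condition is automatic. Inserting (24) and integrating by parts reduces the others to

$$\int\ddot D_{\langle i}\ddot D_{j\rangle}\,du=\int u\,\ddot D_{\langle i}\ddot D_{j\rangle}\,du=0,$$

where the brackets denote the symmetric trace-free part. A radiating dipole confined to a line or a plane is thus never silent. On the other hand, let $g\neq0$ be smooth with support in $(-\frac12,\frac12)$, and put

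$$D_i(u)=g(u-i)+g(-u-i),\qquad i=1,2,3.$$

Then $\ddot D_i\ddot D_j$ is diagonal and even in $u$, and its three diagonal entries have equal integrals. So *six bursts polarized along $z,y,x,x,y,z$ form a silent pulse*.

The same idea works for every waveform.

**Corollary.** *Any pulse with $Q=0$ and compactly supported moments is the first member of a finite silent train of rotated, rescaled and delayed copies of itself.*

*Proof.* Let $\pi$ be the representation of the rotation group on the harmonics with $1\le l\le2L$. Its Haar average is zero. By Carathéodory's theorem there are rotations $R_0,\dots,R_{K-1}$ and weights $\lambda_c>0$ with $\sum_c\lambda_c\pi(R_c)=0$. Multiplying by $\lambda_0^{-1}\pi(R_0)^{-1}$, we may assume $R_0=1$ and $\lambda_0=1$.

For $0\le i<K^{2L}$, let $c(i)$ be the sum of the base-$K$ digits of $i$, modulo $K$. Prouhet's theorem [22] states that $\sum_{c(i)=c}i^p$ is independent of $c$ for $0\le p\le2L-1$.

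Rotate the $i$-th copy by $R_{c(i)}$, multiply it by $\sqrt{\lambda_{c(i)}}$, and delay it by $i\delta$, where $\delta$ exceeds the duration of the pulse. The copies do not overlap, so their contributions to $|b_0|^2$ and $\mathcal N$ add. By the binomial theorem, each integral in (25) is a sum of terms containing a factor

$$\sum_i i^p\,\lambda_{c(i)}\,\pi(R_{c(i)}),\qquad p\le2L-1.$$

This factor is a multiple of $\sum_c\lambda_c\pi(R_c)$, which is zero. ∎

## 8. Discussion and Conclusion

The dipole solution of [1] is the simplest case of a general result. The condition $\psi_0=0$ is special to dipoles, but the termination of the expansion in $1/r$ holds for all multipoles, with or without charge. Theorem 1 gives the corresponding statement for arbitrary currents. At second order, the only hereditary effects of an electromagnetic pulse are the memory and the changes in the Poincaré charges.

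The suggestion that electromagnetic radiation always comes with gravitational radiation holds for every multipole pulse that violates (25), provided that the source starts and ends at rest. It fails in general, because a bounded source can cancel the induced wave exactly by varying its own gravitational moments.

Like those of [1], all our statements are of first order in $G$. At the next order the mass of the source scatters the radiation and produces tails [5], and we make no claim that the silent sources remain silent there. Their matter is specified by its stress tensor and current, not by an equation of state. Whether a silent source of this kind exists in the full nonlinear theory is not decided here.
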